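# Posterior contraction in Sobolev and supremum norms for exponential families: low smoothness and adaptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolera, Favaro and Giordano obtained posterior contraction rates in Sobolev norms for Gaussian series priors in infinite-dimensional exponential families. Their theorem needs four model assumptions, a smoothness threshold (equal to $5d/2$ for densities and Poisson intensities) and a limit on oversmoothing. We prove the same rate under one local condition that their hypotheses imply, with no limit on oversmoothing, and show that the rate is exact. We answer their question on adaptation: one hierarchical prior attains the minimax rate, without logarithmic loss, simultaneously in the smoothness and in the order of the Sobolev loss. For densities and intensities with a continuous logarithm, we obtain the fixed-prior and adaptive rates at every positive smoothness and in every dimension. We also obtain minimax supremum-norm rates for derivatives.

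## 1. Setting and previous results

Let $(e_k)_{k\ge1}$ be an orthonormal basis of a Hilbert space $H_0$, and let $0<\lambda_1\le\lambda_2\le\cdots$ satisfy $\lambda_k\asymp k^{1/d}$. The Hilbert scale $(H_t)$ has norms $\|h\|_t^2=\sum_k\lambda_k^{2t}h_k^2$. Put $V_J=\operatorname{span}(e_1,\dots,e_J)$ and write $h=h_{\le J}+h_{>J}$ for the corresponding orthogonal decomposition.

We observe an i.i.d. sample $X=(X_1,\dots,X_n)$ from a density $\exp\{T_x(\theta)-\Psi(\theta)\}$, where $\theta\in\Theta=H_p$, $p\ge0$, $T_x\in\Theta^*$, and $\Psi$ is finite on $\Theta$. The true parameter is $\theta_0$, and we write $h=\theta-\theta_0$. Let $P_h$ be the law of $X$ under $\theta_0+h$, and let $E$ be expectation under $P_0$. Then

$$
L(h):=\frac{dP_h}{dP_0}=e^{nD(h)-nK(h)},\qquad\text{so that}\qquad Ee^{nD(h)}=e^{nK(h)}. \tag{1}
$$

Here $D(h)=n^{-1}\sum_iT_{X_i}(h)-ET_{X_1}(h)$ is linear. The Kullback–Leibler divergence $K$ is convex and nonnegative, with $K(0)=0$. If $I(\theta)[h]=\operatorname{Var}_\theta T_{X_1}(h)$ denotes the Fisher information, Taylor's formula gives

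$$
K(h)=\int_0^1(1-t)\,I(\theta_0+th)[h]\,dt. \tag{2}
$$

The prior $\Pi_\alpha$ is the law of $\sum_k\lambda_k^{-\alpha-d/2}Z_ke_k$, with $Z_k$ independent standard normal variables.

### The best known general result

Dolera, Favaro and Giordano [5, Theorem 3.5], improving on [6], make four assumptions.

* **(A1)** $I(\theta_0)[h]\lesssim\|h\|_{-\gamma}^2$, and $I(\theta)[h]\gtrsim\|h\|_{-\gamma}^2$ for $\theta$ in an $H_p$-ball around $\theta_0$.
* **(A2)** $|K(h)-\frac12I(\theta_0)[h]|\lesssim\|h\|_{m_K}^{2+q_K}$ for small $\|h\|_{m_K}$, where $0\le m_K\le p$ and $0<q_K\le1$.
* **(A3)** $K$ has a global lower bound in terms of a norm $\|\cdot\|_{-r_K}$.
* **(A4)** The centred sufficient statistic has an exponential moment in $H_{-m_K}$.

They take $\theta_0\in H_\beta$ and further require

$$
q_K(\alpha\wedge\beta)>\max\{(2+q_K)p+2r_K,\ (2+q_K)m_K+2\gamma+d\}, \tag{3}
$$

together with $2\alpha<(2+q_K)(\beta-m_K)-2\gamma-d$ when $\alpha>\beta$. They conclude that the posterior concentrates on $H_s$-balls of radius $M_nn^{-(\alpha\wedge\beta-s)/(2\alpha+2\gamma+d)}$, for any $M_n\to\infty$ and $0\le s<\alpha\wedge\beta$.

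For densities and Poisson intensities, the restrictions become $\alpha\wedge\beta>5d/2$ and $\alpha<3\beta/2-5d/4$. Section 5 of [5] asks whether a single adaptive method can be optimal over a range of Sobolev losses.

### Results for particular models

For Gaussian log-density priors, Hellinger rates at every positive Hölder smoothness are due to van der Vaart and van Zanten [19]. Rousseau and Szabó [16] obtained Hellinger adaptation through the choice of $\alpha$, for $d=1$ and $\beta>1/2$. Adaptive results are also known in Gaussian white noise [11] and for derivatives in Gaussian regression [12]. Shen and Ghosal [17] treated density derivatives with spline priors.

In the supremum norm, the density estimation rates of Giné and Nickl [8] over Hölder classes lose a power of $n$. Castillo [3] reached the minimax rate with truncated Gaussian log-density priors, for $d=1$ and $\beta>1$. He also obtained it at low smoothness with conjugate Pólya trees [4]. Naulet [13] obtained adaptive rates with spike-and-slab log-density priors for $d=1$, with an extra factor $\log n$ when $\beta\le1/2$.

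## 2. New results

We say that the posterior *contracts at rate $\varepsilon_n$* in a seminorm $\|\cdot\|$ if $E\,\Pi(\|h\|>M\varepsilon_n\mid X)\to0$ for some fixed $M$. Our smoothness class is

$$
\mathcal S^\beta=\Big\{\theta\in H_0:\ \sup_J J^{\beta/d}\|\theta_{>J}\|_0<\infty\Big\}\supset H_\beta .
$$

### 2.1 General exponential families

We use a single model assumption.

**Condition (K).** There are $\gamma\ge0$, a positive $r\ge p$, and $c_0,C_0,R>0$ such that

$$
c_0\|h\|_{-\gamma}^2\le K(h)\le C_0\|h\|_{-\gamma}^2\qquad\text{whenever }\|h\|_r\le R.
$$

**Theorem 1.** *Assume (K). Let $\alpha,\beta>r$, $\theta_0\in\mathcal S^\beta$ and $0\le s<\alpha\wedge\beta$. Put $\varepsilon_n=n^{-(\alpha\wedge\beta-s)/(2\alpha+2\gamma+d)}$.*

*(a) For some $M$ and all large $n$,*

$$
E\,\Pi_\alpha(\|h\|_s>M\varepsilon_n\mid X)\le3\exp\big(-n^{d/(2\alpha+2\gamma+d)}\big),
\qquad E\!\int\|h\|_s^2\,\Pi_\alpha(d\theta\mid X)\lesssim\varepsilon_n^2 .
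$$

*(b) Suppose that $\alpha\le\beta$, or that $\inf_JJ^{\beta/d}\|\theta_{0,>J}\|_0>0$. Then $E\,\Pi_\alpha(\|h\|_s\le c\,\varepsilon_n\mid X)\to0$ for some $c>0$.*

**Theorem 1 contains the theorem of [5].** Put $r_0=((2+q_K)m_K+2\gamma)/q_K$. Interpolation gives

$$
\|h\|_{m_K}^{2+q_K}\le\|h\|_{-\gamma}^2\|h\|_{r_0}^{q_K}.
$$

Hence (A1), (A2) and (2) imply (K) for every positive $r\ge p\vee r_0$, and (3) implies $\alpha\wedge\beta>p\vee r_0$. Thus (A3), (A4) and the oversmoothing restriction can be deleted, and (3) can be weakened to $\alpha\wedge\beta>p\vee r_0$.

If the upper bound in (A1) holds on the whole ball, as it does in every example of [5], then (2) gives (K) for every positive $r\ge p$. The only requirement left is $\alpha,\beta>p$. This is already needed for $\Pi_\alpha(\Theta)=1$ and $\mathcal S^\beta\subset\Theta$.

**Theorem 2 (adaptation).** *Assume (K). Let $\varpi$ be a probability measure on $(r,\infty)$ with a positive continuous density, such that $\varpi((r,r+t))\lesssim\exp(-e^{1/t^2})$ as $t\downarrow0$. Let $\Pi=\int\Pi_\alpha\,\varpi(d\alpha)$. Then, for every $\beta>r$, every $\theta_0\in\mathcal S^\beta$ and every $0\le s<\beta$, the posterior contracts in $H_s$ at rate*

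$$
n^{-(\beta-s)/(2\beta+2\gamma+d)} .
$$

This prior depends on none of $n,\beta,s,\gamma$. One admissible choice is $\alpha=r+(\log(1+Y))^{-1/2}$ with $Y$ standard exponential.

### 2.2 Densities and intensities at every positive smoothness

Consider two models on $[0,1]^d$, now with an arbitrary continuous parameter $\theta$.

* *Density model:* the $X_i$ have density $e^\theta/\int e^\theta$, where $\int\theta=0$.
* *Poisson model:* the $X_i$ are Poisson processes with intensity $e^\theta$.

Both satisfy (1) and (2). As in [5], $(e_k)$ is a boundary-corrected tensor-product Daubechies wavelet basis of regularity $S\ge1$, ordered by level. We rotate the coarsest block so that $e_1=1$, and omit $e_1$ from the prior in the density model. For $0\le t<S$, $H_t$ is the usual Sobolev space.

Here $I(\theta)[h]$ is $\operatorname{Var}_\theta h(X_1)$ or $\int h^2e^\theta$. So (2) gives, for each fixed $R$,

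$$
K(h)\asymp\|h\|_0^2\qquad\text{on }\{\|h\|_\infty\le R\}. \tag{4}
$$

Thus (K) holds with $\gamma=0$ and any $r>d/2$. The next theorem removes this last threshold.

**Theorem 3.** *In either model, let $\beta>0$ and let $\theta_0\in\mathcal S^\beta$ be continuous.*

*(a) For every $\alpha>0$ and $0\le s<\alpha\wedge\beta$, the posterior from $\Pi_\alpha$ contracts in $H_s$ at rate $n^{-(\alpha\wedge\beta-s)/(2\alpha+d)}$.*

*(b) Let $\varpi$ have a positive continuous density on an interval $[\alpha_0,\alpha_1]\subset(0,\infty)$ containing $\beta$. For every $0\le s<\beta$, the posterior from $\int\Pi_\alpha\,\varpi(d\alpha)$ contracts in $H_s$ at rate $n^{-(\beta-s)/(2\beta+d)}$.*

Continuity is automatic when $\beta>d/2$. Taking $s=1$ gives adaptive estimation of the score $\nabla\theta_0$ for $\beta>1$ in every dimension. The corresponding result in [5] needs a known $\beta>5d/2$.

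Let $\Phi_j$ be the projection onto the wavelet levels $\le j$. Let $\mathcal C^\beta$ be the class of continuous $f$ with $\|f-\Phi_jf\|_\infty\lesssim2^{-j\beta}$. For $\beta<S$ this is the Hölder–Zygmund space.

**Theorem 4 (supremum norm).** *In either model, let $\alpha,\beta>0$ and $\theta_0\in\mathcal C^\beta$. Take as prior the law of $\tau\theta$, where $\theta\sim\Pi_\alpha$ and $\tau=\tau_n\in[(\log n)^{-1/2},1]$. Put $J=(n\tau^2)^{d/(2\alpha+d)}$. For each multi-index $m$ with $|m|<\alpha\wedge\beta$ and $|m|\le S$, the posterior contracts in $\|\partial^m\cdot\|_\infty$ at rate*

$$
J^{|m|/d}\Big(\sqrt{J\log n/n}+J^{-(\alpha\wedge\beta)/d}\Big).
$$

*For $\alpha=\beta$ and $\tau=(\log n)^{-1/2}$, this is of order $(\log n/n)^{(\beta-|m|)/(2\beta+d)}$.*

This last rate and the rate in Theorem 3(b) are the usual minimax rates (cf. [18]). Unlike [13], Theorem 4 is not adaptive.

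### 2.3 Methods

Theorems 1 and 2 follow the prior-mass and testing scheme of [7]. We use tests based on projections as in [8], and pass from weak to strong norms through prior tails as in [10]. The lower bound follows the principle of [2], and the exclusion of rough priors is in the spirit of [11, 16]. The main step is Lemma 2, where (1) and convexity turn the local condition (K) into a global test.

Below smoothness $d/2$, Sobolev bounds no longer control $\|h\|_\infty$, so a different argument is needed. We introduce a strongly log-concave surrogate posterior, a device used for computation in [14]. We bound its mean pointwise by freezing a coefficient in an exact equation. Log-concavity then shows that the surrogate and the true posterior merge in total variation.

## 3. Three lemmas

Constants $c,C$ do not depend on $n$ and may change from line to line. We take $n$ large throughout. Standard facts on Gaussian measures and wavelets can be found in [9, Chapters 2 and 4].

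**Lemma 1.** *Suppose that a prior $\Pi$ satisfies*

$$
\Pi\big(nK(h)\le u,\ nK(-h)\le u\big)\ge e^{-u}. \tag{5}
$$

*Then, for every event $\Omega$ and every measurable parameter set $\mathcal A$,*

$$
E\,\Pi(\mathcal A\mid X)\le P_0(\Omega^c)+\Big(e^{3u}\int_{\mathcal A}P_h(\Omega)\,d\Pi\Big)^{1/2}.
$$

*Proof.* Let $U$ be the set in (5) and put $Z=\int L\,d\Pi$. Jensen's inequality gives $Z^{-1}\le\Pi(U)^{-1}\int L^{-1}\,d\Pi(\cdot\mid U)$. By (1), $E[L(h)^{-1}]=e^{nK(h)+nK(-h)}$, so $E[Z^{-1}]\le e^{3u}$. A probability is at most its square root, so

$$
1_\Omega\,\Pi(\mathcal A\mid X)\le Z^{-1/2}\Big(1_\Omega\int_{\mathcal A}L\,d\Pi\Big)^{1/2}.
$$

Apply Cauchy–Schwarz and Fubini. ∎

For an integer $J\ge1$, a real $N\ge J$ and a constant $B$, define

$$
\delta=\sqrt{N/n},\qquad \Omega(J,N)=\big\{|D(g)|\le B\delta\|g\|_{-\gamma}\text{ for all }g\in V_J\big\}.
$$

Split $D(h)=D(h_{\le J})+D(h_{>J})$. Bounding the first term on this event and integrating the second by (1) gives

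$$
P_h(\Omega(J,N))\le\exp\Big\{n\big[B\delta\|h\|_{-\gamma}+K(h_{>J})-K(h)\big]\Big\}. \tag{6}
$$

**Lemma 2.** *Assume (K). Put $B=2(C_0+3)$ and $M_0=2(B+C_0+1)/c_0$, and suppose that $\lambda_J^{r+\gamma}\delta\le R/M_0$. Then:*

*(i) $P_0(\Omega(J,N)^c)\le e^{-N}$.*

*(ii) $P_h(\Omega(J,N))\le e^{-N}$ whenever $\|h_{>J}\|_{-\gamma}\le\delta$, $\|h_{>J}\|_r\le R$ and $\|h\|_{-\gamma}\ge M_0\delta$.*

*Proof.* Note that $M_0\ge1$.

(i) The sphere $\{g\in V_J:\|g\|_{-\gamma}=\delta\}$ contains a $\delta/2$-net with at most $5^J\le e^{2N}$ points. Each point satisfies $\|g\|_r\le\lambda_J^{r+\gamma}\delta\le R$. By (1), (K) and Markov's inequality,

$$
P_0\big(D(g)>(C_0+3)\delta^2\big)\le e^{-3N}.
$$

The supremum of $|D|$ on the sphere is at most twice the maximum of $D$ on the net. A union bound proves (i).

(ii) Put $x=\|h\|_{-\gamma}$ and $t=M_0\delta/(2x)\le1/2$. Then

$$
\|th\|_r\le tR+t\lambda_J^{r+\gamma}x\le R.
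$$

Convexity and (K) therefore give

$$
K(h)\ge K(th)/t\ge c_0tx^2=(B+C_0+1)\delta x.
$$

Also $K(h_{>J})\le C_0\delta^2\le C_0\delta x$. The exponent in (6) is thus at most $-n\delta x\le-N$. ∎

For $\theta_0\in\mathcal S^\beta$, put

$$
b=\alpha\wedge\beta,\qquad J_\alpha=\big\lceil n^{d/(2\alpha+2\gamma+d)}\big\rceil,\qquad N_\alpha=J_\alpha^{\,1+2(\alpha-b)/d}.
$$

Then $N_\alpha\ge J_\alpha$ and $\sqrt{N_\alpha/n}\asymp J_\alpha^{-(b+\gamma)/d}$. Summing over dyadic blocks of indices gives

$$
\|\theta_{0,>J}\|_t\lesssim J^{-(\beta-t)/d}\quad(t<\beta),\qquad \|\theta_{0,\le J_\alpha}\|_{\alpha+d/2}^2\lesssim N_\alpha . \tag{7}
$$

**Lemma 3.** *Let $t<\alpha$, $J\in\mathbb N$ and $x\ge0$. The constants in (a) and (b) are uniform for $\alpha$ and $t$ in bounded sets.*

*(a) $\Pi_\alpha\Big(\|\theta_{>J}\|_t>CJ^{-(\alpha-t)/d}\big\{(\alpha-t)^{-1/2}+(x/J)^{1/2}\big\}\Big)\le e^{-x}$.*

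*(b) $\Pi_\alpha\big(\|h\|_t\le cJ^{-(\alpha-t)/d}\big)\le e^{-J}$.*

*(c) If (K) holds and $\alpha,\beta>r$, then $\Pi_\alpha$ satisfies (5) with $u=C_1N_\alpha$ for large $n$, locally uniformly in $\alpha$.*

*Proof.* (a) As a Gaussian vector in $H_t$, $\theta_{>J}$ has covariance eigenvalues $\lambda_k^{2t-2\alpha-d}$, $k>J$. Their sum is $\lesssim J^{-2(\alpha-t)/d}/(\alpha-t)$, and their maximum is $\lesssim J^{-1-2(\alpha-t)/d}$. Apply Gaussian concentration.

(b) For deterministic numbers $z_k$,

$$
\|h\|_t^2\gtrsim J^{-1-2(\alpha-t)/d}\sum_{k\le J}(Z_k-z_k)^2 .
$$

A ball of radius $\sqrt{\eta J}$ in $\mathbb R^J$ has volume at most $(2\pi e\eta)^{J/2}$. Its standard Gaussian measure is therefore at most $(e\eta)^{J/2}$. Take $\eta=e^{-3}$.

(c) Put $J=J_\alpha$ and

$$
Q=\{|h_k|\le\lambda_k^\gamma n^{-1/2}\text{ for all }k\le J\}.
$$

We use the inequality $\Pr(|Z_1-z|\le y)\ge c\,(y\wedge1)e^{-z^2/2}$. For coordinate $k$ we have $y\gtrsim(k/J)^{(\alpha+\gamma+d/2)/d}$ and $z=\lambda_k^{\alpha+d/2}\theta_{0,k}$. Since $J!/J^J\ge e^{-J}$, (7) gives $\Pi_\alpha(Q)\ge e^{-CN_\alpha}$.

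By (a), for large $C$ the event

$$
Q'=\{\|\theta_{>J}\|_t\le CJ^{-(\alpha-t)/d}\text{ for }t=-\gamma,r\}
$$

has probability at least $1/2$, and it is independent of $Q$. On $Q\cap Q'$, (7) gives $\|h\|_t\lesssim J^{-(b-t)/d}$ for $t=-\gamma,r$. Hence $\|h\|_r\le R$, and (K) gives $nK(\pm h)\lesssim N_\alpha$. ∎

## 4. Proofs of Theorems 1 and 2

### Proof of Theorem 1

Write $J=J_\alpha$, $N=N_\alpha$ and $\kappa=3C_1+2$. Note that $\varepsilon_n\asymp J^{-(b-s)/d}$.

(a) Define

$$
W=\big\{h:\ \|h_{>J}\|_t\le C_2J^{-(b-t)/d}\text{ for }t=-\gamma,r,s\big\}. \tag{8}
$$

By (7) and Lemma 3(a) with $x=\kappa N$, we can choose $C_2$ so that $\Pi_\alpha(W^c)\le3e^{-\kappa N}$.

Choose a constant $A\ge\kappa$ such that $\delta:=\sqrt{AN/n}\ge C_2J^{-(b+\gamma)/d}$. Both $\lambda_J^{r+\gamma}\delta$ and $\sup_W\|h_{>J}\|_r$ are $O(J^{-(b-r)/d})$, so they tend to zero. Lemma 2 therefore applies to $\Omega=\Omega(J,AN)$.

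If $h\in W$ and $\|h\|_{-\gamma}<M_0\delta$, then for a suitable $M$,

$$
\|h\|_s\le\lambda_J^{s+\gamma}M_0\delta+C_2J^{-(b-s)/d}\le M\varepsilon_n .
$$

Consequently

$$
P_0(\Omega^c)\le e^{-N},\qquad P_h(\Omega)\le e^{-\kappa N}\quad\text{for all }h\in W\text{ with }\|h\|_s>M\varepsilon_n . \tag{9}
$$

It follows that $\int_{\|h\|_s>M\varepsilon_n}P_h(\Omega)\,d\Pi_\alpha\le4e^{-\kappa N}$. By Lemma 1, the expected posterior probability of $\{\|h\|_s>M\varepsilon_n\}$ is at most $3e^{-N}$. This proves the first bound.

For the second bound, apply Lemma 1 with the sure event. Together with Gaussian tails in $H_s$, it gives

$$
E\,\Pi_\alpha(\|h\|_s>y\mid X)\le Ce^{3C_1N/2-cy^2}.
$$

Use this for $y\ge C'\sqrt N$ with $C'$ large, and use the bound $3e^{-N}$ for $M\varepsilon_n\le y<C'\sqrt N$. Integrating against $2y\,dy$ bounds the risk by $M^2\varepsilon_n^2+O(Ne^{-N})\lesssim\varepsilon_n^2$.

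(b) By Lemma 1, it suffices to show that $\Pi_\alpha(\|h\|_s\le c\,\varepsilon_n)\le e^{-\kappa N}$. If $\alpha\le\beta$, then $N=J$, and this follows from Lemma 3(b) with $\lceil\kappa J\rceil$ in place of $J$.

Now let $\alpha>\beta$, and put $J'=A'J$ for a large fixed integer $A'$. By Lemma 3(a), outside a set of prior probability $e^{-\kappa N}$,

$$
\|\theta_{>J'}\|_0\le\big(o(1)+C/\sqrt{A'}\big)(J')^{-\beta/d}\le\tfrac12\|\theta_{0,>J'}\|_0 .
$$

Whenever this holds, $\|h\|_s\ge\lambda_{J'}^s\|h_{>J'}\|_0\gtrsim\varepsilon_n$. ∎

### Proof of Theorem 2

Put $J=J_\beta$ and $\varepsilon_n=J^{-(\beta-s)/d}$. The values of $\alpha$ with $|\alpha-\beta|\le1/\log n$ satisfy $N_\alpha\asymp J$ and carry $\varpi$-mass $\gtrsim1/\log n$. By Lemma 3(c), $\Pi$ satisfies (5) with $u=C_1J$, for a new constant $C_1$.

Set $\kappa=3C_1+2$. By Lemma 1, it suffices to find an event $\Omega$ with $P_0(\Omega)\to1$ and

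$$
\int\varpi(d\alpha)\int_{\|h\|_s>M\varepsilon_n}P_h(\Omega)\,d\Pi_\alpha\lesssim e^{-\kappa J}. \tag{10}
$$

Let $t_n=(\log n)^{-1/2}$ and $\alpha_*=\beta-A_*/\log n$, where the constant $A_*$ is chosen below. We treat three ranges of $\alpha$.

**Range I: $\alpha<r+t_n$.** This range has $\varpi$-mass $O(e^{-n})=O(e^{-\kappa J})$.

**Range II: $r+t_n\le\alpha<\alpha_*$.** The constants in this step depend on neither $\alpha$ nor $A_*$, because $\alpha$ is bounded and $\alpha+\gamma$ is bounded away from zero.

Put $J'=J_\alpha\ge J$. By (7) and Lemma 3(a) with $x=\kappa J'$, outside a set of $\Pi_\alpha$-probability $2e^{-\kappa J}$,

$$
\|h_{>J'}\|_{-\gamma}\le C(J')^{-(\alpha+\gamma)/d},\qquad \|h_{>J'}\|_r\le Ct_n^{-1/2}J^{-t_n/d}=o(1).
$$

Choose $A_0\ge\kappa$ so that $\delta'=\sqrt{A_0J'/n}\asymp(J')^{-(\alpha+\gamma)/d}$ dominates the first bound. We also have $\lambda_{J'}^{r+\gamma}\delta'\lesssim J^{-t_n/d}\to0$, so Lemma 2 applies.

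Let $\Omega_1$ be the intersection of the events $\Omega(J',A_0J')$ over all integers $J'$ that arise in this range. Then $P_0(\Omega_1^c)\le\sum_{J'\ge J}e^{-J'}\to0$. Moreover,

$$
\int P_h(\Omega_1)\,d\Pi_\alpha\le3e^{-\kappa J}+\Pi_\alpha(\|h\|_{-\gamma}<M_0\delta')\le3e^{-\kappa J}+e^{-\lfloor c_2J'\rfloor}.
$$

The last step is Lemma 3(b) at the index $\lfloor c_2J'\rfloor$, for a sufficiently small $c_2>0$. Finally,

$$
J'/J\ge\tfrac12\exp\big\{2dA_*/(2\beta+2\gamma+d)^2\big\}.
$$

Fix $A_*$ so large that $\lfloor c_2J'\rfloor\ge\kappa J$. Range II then contributes at most $4e^{-\kappa J}$ to (10).

**Range III: $\alpha\ge\alpha_*$.** Since $\lambda_k\ge1$ for $k>J$, the norms $\|\theta_{>J}\|_t$ decrease stochastically in $\alpha$. Also $J^{-\alpha_*/d}\le e^{A_*}J^{-\beta/d}$.

Define $W$ by (8) with $b=\beta$. Lemma 3(a) at $\alpha_*$ and (7) show that, for large $C_2$, $\Pi_\alpha(W^c)\le3e^{-\kappa J}$ for all $\alpha\ge\alpha_*$. Statement (9) does not involve the prior. Applied with $N=J=J_\beta$, it provides an event $\Omega_2$ and a constant $M$ for which Range III contributes at most $4e^{-\kappa J}$.

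Taking $\Omega=\Omega_1\cap\Omega_2$ proves (10). ∎

## 5. The supremum norm

We prove Theorem 4 together with the following statement, which is needed for Theorem 3.

**Proposition 5.** *In either model of Section 2.2, let $\theta_0$ be continuous and let $0<\alpha_0\le\alpha_1<\infty$. There are events $\mathcal E_n$ with $P_0(\mathcal E_n)\to1$ such that*

$$
\Pi_\alpha(\|h\|_\infty>1\mid X)\to0
$$

*uniformly over $X\in\mathcal E_n$ and $\alpha\in[\alpha_0,\alpha_1]$.*

Steps 1–4 below use only continuity of $\theta_0$. They are uniform in $\alpha\in[\alpha_0,\alpha_1]$ and $\tau\in[(\log n)^{-1/2},1]$.

### Standard tools

*Wavelets.* Let $\Lambda_j$, $j\ge0$, index the $j$-th level, so that $k\asymp2^{jd}$ on $\Lambda_j$. Let $\mathcal F_j$ consist of the $e_k$ with $k\in\Lambda_j$ and of the orthonormal scaling functions that span the range of $\Phi_j$. Then $\#\mathcal F_j\lesssim2^{jd}$ and

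$$
\operatorname{diam}\operatorname{supp}\phi\lesssim2^{-j}\quad(\phi\in\mathcal F_j),\qquad
\Big\|\sum_{\phi\in\mathcal F_j}|\partial^m\phi|\Big\|_\infty\lesssim2^{j(|m|+d/2)}\quad(|m|\le S). \tag{11}
$$

Write $\Delta_j=\Phi_j-\Phi_{j-1}$, with $\Phi_{-1}=0$. From (11) and $\Phi_j1=1$ we obtain the following facts.

* $\|\Delta_jf\|_\infty\asymp2^{jd/2}\max_{k\in\Lambda_j}|f_k|$.
* $\|f_{\le J}\|_\infty\lesssim\|f\|_\infty$, uniformly in $J$.
* $\Phi_jf\to f$ uniformly when $f$ is continuous.
* $\|\partial^mf\|_\infty\lesssim2^{j|m|}\|f\|_\infty$ when $f=\Phi_jf$.

Under the prior, $\|\Delta_j\theta\|_\infty$ has mean $\lesssim2^{-j\alpha}\sqrt{j+1}$. The prior is therefore a Gaussian measure on $C([0,1]^d)$.

*The Prékopa–Borell theorem* [1, 15]. Let $\nu$ be a Gaussian measure on a separable Banach space, or the product of such a measure with Lebesgue measure on a line. If $f(t,\xi)\ge0$ is Borel and jointly log-concave, then $t\mapsto\int f(t,\xi)\,\nu(d\xi)$ is log-concave.

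### Step 1. A common form for the two posteriors

Let $w$ be the true density or intensity. It is continuous and positive; put $\xi_0=\log w$. Let $\mathbb P_n$ be the empirical measure, or the average of the observed point processes. Then $D=\mathbb P_n-w\,dx$.

In the Poisson model, put $\xi=\theta$. In the density model, put $\xi=\theta+z$ and give $z\in\mathbb R$ Lebesgue measure. Let $\nu$ be the resulting prior measure for $\xi$. With $g=\xi-\xi_0$ and $\psi(u)=e^u-1-u$, define the probability measure

$$
\pi(d\xi)\ \propto\ \exp\Big\{n\mathbb P_n\xi-n\int e^\xi\Big\}\nu(d\xi)\ \propto\ \exp\Big\{nD(g)-n\int w\,\psi(g)\Big\}\nu(d\xi).
$$

Its $\theta$-marginal is the posterior. In the density model this is the classical Poissonisation identity

$$
\int_{\mathbb R}\exp\Big\{nz-ne^z\!\int e^\theta\Big\}dz=(n-1)!\,\Big(n\int e^\theta\Big)^{-n}.
$$

We have $h=g$ in the Poisson model and $h=g-\int g$ in the density model, so it suffices to bound $g$.

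Put $a=2\alpha+d$ and $J=(n\tau^2)^{d/a}$, and choose an integer $\ell$ with $2^{\ell d}\asymp J$. Then $\ell\to\infty$, $\ell\lesssim\log n$ and $J\le n^{1-c}$. Under $\nu$, the coefficient $\xi_k$ has precision $n\mu_k$, where

$$
\mu_k=\lambda_k^a/(n\tau^2)\asymp2^{a(j-\ell)}\qquad(k\in\Lambda_j).
$$

The one exception is $\mu_1=0$ in the density model.

Let $\mathcal E_n$ be the event on which $\mathbb P_n1\le1+\int w$ and, for all $j\ge0$,

$$
2^{jd/2}\max_{\phi\in\mathcal F_j}|D(\phi)|\le C\chi_j,\qquad
\chi_j:=\sqrt{\frac{2^{jd}(j+\log n)}{n}}+\frac{2^{jd}(j+\log n)}{n}. \tag{12}
$$

Bernstein's inequality, for i.i.d. sums or for Poisson integrals, and a union bound give $P_0(\mathcal E_n)\to1$ for large $C$. From now on, fix data in $\mathcal E_n$. The sequence $\chi_j$ is increasing, and

$$
\chi_j\lesssim(1+j-\ell)\,2^{d(j-\ell)}\sqrt{J\log n/n}\qquad(j\ge\ell). \tag{13}
$$

### Step 2. The surrogate and its fluctuations

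Let $\eta\in(0,1/2]$ be a constant, to be fixed in Step 3. Define $\tilde\psi$ by

$$
\tilde\psi(0)=\tilde\psi'(0)=0,\qquad\tilde\psi''(u)=\exp\{(u\wedge\eta)\vee(-\eta)\}.
$$

Then

$$
\tilde\psi=\psi\text{ on }[-\eta,\eta],\qquad\tilde\psi''\ge\tfrac12,\qquad|\tilde\psi'(u)-u|\le2\eta|u|. \tag{14}
$$

Let $\tilde\pi$ be defined as $\pi$ was, with $\tilde\psi$ in place of $\psi$, and let $\tilde E$ denote its expectation.

Put $w_*=\frac12\min w$. Let $\Gamma\propto e^{-nw_*\|\xi\|_0^2/2}\nu$ be the centred Gaussian measure whose coefficients have variances $\sigma_k^2=1/(n(w_*+\mu_k))$. By (14), $\tilde\pi=e^{-V}\Gamma$, where $V$ is convex and continuous on $C([0,1]^d)$. Such a function is bounded below by a continuous affine function. Hence $\tilde\pi$ is well defined, and $\|\xi\|_\infty$ has all exponential moments under it. Write $\bar\xi=\tilde E\xi$ and $\bar g=\tilde Eg$.

For a finite linear combination $\phi$ of the $e_k$, put $\phi^*=\sum_k\sigma_k^2\phi_ke_k$ and $\sigma^2(\phi)=\sum_k\sigma_k^2\phi_k^2$. The Cameron–Martin formula gives

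$$
\tilde Ee^{t\langle\xi,\phi\rangle}=e^{t^2\sigma^2(\phi)/2}\int e^{-V(\xi+t\phi^*)}\,\Gamma(d\xi).
$$

By the Prékopa–Borell theorem, the logarithm of the last integral is concave in $t$. It vanishes at $t=0$, where its derivative is $\langle\bar\xi,\phi\rangle$. Therefore

$$
\tilde Ee^{t\langle g-\bar g,\phi\rangle}\le e^{t^2\sigma^2(\phi)/2}.
$$

Expand $g-\bar g$ in the scaling functions of level $j=\ell$ and the wavelets of levels $j>\ell$. For each of these functions, $\sigma^2(\phi)\lesssim2^{-a(j-\ell)}/n$. Let $t\ge0$. By a union bound, with $\tilde\pi$-probability at least $1-e^{-t}$, all coefficients at every level $j\ge\ell$ are bounded by $C2^{-a(j-\ell)/2}\sqrt{(j+t)/n}$.

Sum these bounds using (11). The $j$-th term carries the factor $2^{-(\alpha-|m|)(j-\ell)}$. So, for $|m|<\alpha$ and $|m|\le S$,

$$
\tilde\pi\Big(\|\partial^m(g-\bar g)\|_\infty>C2^{\ell|m|}\sqrt{J(\log n+t)/n}\Big)\le e^{-t}. \tag{15}
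$$

Uniformity in $\alpha$ is claimed, and needed, only for $m=0$.

### Step 3. The mean of the surrogate

Conditionally on the other coefficients, $\xi_k$ has a density with logarithmic derivative

$$
n\{D(e_k)-\langle w\tilde\psi'(g),e_k\rangle-\mu_k\xi_k\}.
$$

This derivative is integrable and has mean zero. With $q=w\,\tilde E\tilde\psi'(g)$, we obtain

$$
q_k+\mu_k\bar\xi_k=D(e_k)\qquad(k\ge1). \tag{16}
$$

Fix $x\in[0,1]^d$, put $v=w(x)$, and define

$$
G_x=\sum_k\frac{e_k(x)}{v+\mu_k}\,e_k=\frac1v\,\Phi_\ell(x,\cdot)+\sum_k\zeta_k\,e_k(x)\,e_k , \tag{17}
$$

where $\Phi_\ell(x,y)$ is the kernel of $\Phi_\ell$. For $k\in\Lambda_j$ we have $|\zeta_k|\le\mu_k/v^2$ if $j\le\ell$, and $|\zeta_k|\le1/\mu_k$ if $j>\ell$. In both cases $|\zeta_k|\lesssim2^{-a|j-\ell|}$. Since $a>d$, the series converges uniformly, and (11) gives

$$
|G_x(y)|\lesssim\sum_j2^{-a|j-\ell|}\,2^{jd}\,1\{|x-y|\le C2^{-j}\}.
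$$

As $w$ is uniformly continuous and $\ell\to\infty$, it follows that

$$
\sup_x\int|G_x|\le C_*,\qquad\sup_x\int|G_x(y)|\,|w(x)-w(y)|\,dy\to0. \tag{18}
$$

The constant $C_*$ does not depend on $\eta$.

Rewrite (16) as $(v+\mu_k)\bar\xi_k=D(e_k)+v\xi_{0,k}+\langle v\bar g-q,e_k\rangle$. Multiply by $e_k(x)/(v+\mu_k)$ and sum level by level. This gives

$$
\bar g(x)=D(G_x)+\big\{v\langle\xi_0,G_x\rangle-\xi_0(x)\big\}+\langle v\bar g-q,G_x\rangle . \tag{19}
$$

We bound the three terms uniformly in $x$.

*First term.* By (11), (12), (13) and (17),

$$
|D(G_x)|\lesssim\sum_j2^{-a|j-\ell|}\chi_j\lesssim\sqrt{J\log n/n}.
$$

*Second term.* Put $\omega_j=\|\xi_0-\Phi_j\xi_0\|_\infty+\|\Delta_j\xi_0\|_\infty$, which tends to zero by continuity. By (17), the second term is $\lesssim\sum_j2^{-a|j-\ell|}\omega_j$ in absolute value.

*Third term.* We have

$$
v\bar g-q=(w(x)-w)\,\bar g-w\,\tilde E[\tilde\psi'(g)-g].
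$$

By (14) and (18), the third term is at most $\{o(1)+2\eta C_*\|w\|_\infty\}\tilde E\|g\|_\infty$ in absolute value. Fix $\eta$ so that the factor in braces is eventually at most $1/2$.

Define

$$
\rho_n=\sqrt{J\log n/n}+\sum_j2^{-a|j-\ell|}\omega_j,
$$

so that $\rho_n\to0$. Combining (19) with (15) gives

$$
\tilde E\|g\|_\infty\le\|\bar g\|_\infty+\tilde E\|g-\bar g\|_\infty\le C\rho_n+\tfrac12\tilde E\|g\|_\infty .
$$

The left side is finite, so

$$
\|\bar g\|_\infty\le\tilde E\|g\|_\infty\lesssim\rho_n. \tag{20}
$$

Taking $t$ in (15) to be a small multiple of $n/J$ now yields

$$
\tilde\pi(\|g\|_\infty>\eta/2)\le e^{-cn/J}. \tag{21}
$$

### Step 4. Return to the true posterior

Let $F(t)=\pi(\|g\|_\infty\le t)$. By the Prékopa–Borell theorem, $F$ is log-concave.

We first show that $F(n^3)\to1$. On $\mathcal E_n$ we have $\log L(h)\le Cn\|h\|_\infty$ for all $h$. We also have $\log L(h)\ge-Cn$ on a supremum-norm ball of fixed radius and prior probability at least $1/2$. Gaussian concentration bounds the prior probability of $\{\|h\|_\infty>t\}$ by $2e^{-ct^2}$. By Cauchy–Schwarz, the posterior probability of $\{\|h\|_\infty>n^2\}$ is therefore at most $e^{Cn^2-cn^4}$.

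In the density model we must also control $z$. Given $\theta$, the variable $ne^z\int e^\theta$ has the Gamma$(n,1)$ law. Hence $|z|\le\|\theta\|_\infty+1$ with $\pi$-probability tending to one. So $F(n^3)\to1$ in both models.

The measures $\pi$ and $\tilde\pi$ are proportional on $\{\|g\|_\infty\le\eta\}$. By (21), $F(\eta/2)/F(\eta)\ge1-e^{-cn/J}$. Concavity of $\log F$ then gives

$$
0\le\log\frac{F(n^3)}{F(\eta)}\le\frac{2n^3}{\eta}\,\log\frac{F(\eta)}{F(\eta/2)}\lesssim n^3e^{-cn/J}\to0 .
$$

Thus $F(\eta)\to1$. Both measures give probability $1-o(1)$ to a set on which they are proportional, so

$$
\|\pi-\tilde\pi\|_{\mathrm{TV}}\to0. \tag{22}
$$

On this set $\|h\|_\infty\le2\eta\le1$. Taking $\tau=1$ proves Proposition 5. ∎

### Step 5. Proof of Theorem 4

Let $\theta_0\in\mathcal C^\beta$ and $b=\alpha\wedge\beta$. Then $\omega_j\lesssim2^{-jb}$. Since $b<a$,

$$
\rho_n\lesssim\rho_n':=\sqrt{J\log n/n}+J^{-b/d}.
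$$

By (14) and (20), $\|q\|_\infty\lesssim\rho_n'$. For $j>\ell$, (16) and (12) then give $\|\Delta_j\bar\xi\|_\infty\lesssim2^{-a(j-\ell)}(\chi_j+\rho_n')$. Therefore

$$
\|\partial^m\bar g\|_\infty\lesssim2^{\ell|m|}\|\bar g\|_\infty+\sum_{j>\ell}2^{j|m|}\big\{2^{-a(j-\ell)}(\chi_j+\rho_n')+2^{-jb}\big\}\lesssim2^{\ell|m|}\rho_n' .
$$

The last step uses (13), (20), $|m|+d<a$ and $|m|<b$. Together with (15) at $t=\log n$, this shows that $\|\partial^mg\|_\infty\lesssim J^{|m|/d}\rho_n'$ with $\tilde\pi$-probability at least $1-1/n$. By (22), the same bound holds with $\pi$-probability $1-o(1)$. Since $P_0(\mathcal E_n)\to1$, Theorem 4 follows. ∎

## 6. Proof of Theorem 3

The hierarchical posterior is a mixture of the posteriors $\Pi_\alpha(\cdot\mid X)$. So Proposition 5 gives $E\,\Pi(\|h\|_\infty>1\mid X)\to0$ in both (a) and (b). It remains to treat the set

$$
\mathcal A=\{\|h\|_s>M\varepsilon_n,\ \|h\|_\infty\le1\},
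$$

where $\varepsilon_n$ is the claimed rate.

We use the arguments of Section 4 with $\gamma=0$. In the density model, omitting $e_1$ only shifts the indices by one. Condition (K) and the norm $\|\cdot\|_r$ were needed there only for Lemma 3(c) and Lemma 2. We prove a replacement for each.

**Replacement for Lemma 3(c).** In the event $Q'$, replace the $H_r$-constraint by $\|\theta_{>J}\|_\infty\le1$. This constraint has probability tending to one, locally uniformly in $\alpha>0$, because $\sum_j2^{-j\alpha}\sqrt{j+1}<\infty$.

On $Q$, (11) gives $\|h_{\le J}\|_\infty\lesssim\sqrt{J/n}\le1$. Also $\|\theta_{0,>J}\|_\infty\lesssim1$. Thus $\|h\|_\infty$ is bounded on $Q\cap Q'$, and (4) gives $nK(\pm h)\lesssim N_\alpha$ there. Hence (5) holds with $u=C_1N_\alpha$, locally uniformly in $\alpha>0$.

**Replacement for Lemma 2(i).** For an integer $J'$, write

$$
Y_{J'}:=n\sum_{k\le J'}D(e_k)^2=\frac1n\Big|\sum_{i=1}^nU_i\Big|^2,
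$$

where the $U_i$ are i.i.d. centred vectors in $\mathbb R^{J'}$. Their covariance matrix $\Sigma$ has operator norm at most $\|w\|_\infty$. Also $E|U_1|^4\lesssim(J')^2$, because $\sup_x\sum_{k\le J'}e_k(x)^2\lesssim J'$ and a Poisson count has a finite fourth moment. Hence

$$
EY_{J'}\lesssim J',\qquad\operatorname{Var}Y_{J'}\le n^{-1}E|U_1|^4+2\operatorname{tr}\Sigma^2\lesssim(J')^2/n+J'.
$$

Apply Chebyshev's inequality at the indices $2^iJ\le2n$, and use that $Y_{J'}$ increases with $J'$. For a large constant $B$, we get

$$
P_0\big(Y_{J'}\le B^2J'\text{ for all }J\le J'\le n\big)\ge1-C\Big(\frac1J+\frac{\log n}{n}\Big).
$$

This event is contained in every $\Omega(J',N)$ with $J\le J'\le n$ and $N\ge J'$. So all the test events of Section 4 hold simultaneously with probability tending to one.

**Replacement for Lemma 2(ii).** Suppose that $\|h\|_\infty\le1$, $\|h_{>J}\|_0\le\delta$ and $x=\|h\|_0\ge M_0\delta$. Then $\|h_{>J}\|_\infty\lesssim1$ uniformly in $J$. By (4), $K(h_{>J})\le C\delta^2$ and $K(h)\ge cx^2$. For a large constant $M_0$, (6) gives

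$$
P_h(\Omega(J,N))\le\exp\{n(B\delta x+C\delta^2-cx^2)\}\le e^{-N}.
$$

No condition involving $r$ is needed.

**Conclusion.** Repeat the proofs of the contraction statements in Section 4 with these replacements. Restrict all integrals of $P_h(\Omega)$ to $\{\|h\|_\infty\le1\}$, and delete all $H_r$-constraints.

For (a), the proof of Theorem 1(a) gives $\int_{\mathcal A}P_h(\Omega)\,d\Pi_\alpha\le4e^{-\kappa N_\alpha}$.

For (b), Range I is absent and Range II becomes $\alpha_0\le\alpha<\alpha_*$. The constants there remain uniform because $\alpha\ge\alpha_0>0$. Ranges II and III give $\int_{\mathcal A}P_h(\Omega)\,d\Pi\lesssim e^{-\kappa J_\beta}$.

In both cases $P_0(\Omega)\to1$, so Lemma 1 yields $E\,\Pi(\mathcal A\mid X)\to0$. ∎
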